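\documentclass[preprintnumbers,amsmath,amssymb,preprint]{revtex4}

\begin{document}
\title{The optimal inverse hoop relation for axisymmetric black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to the inverse hoop conjecture, the area ${\cal A}$ and the circumference ${\cal C}$ of a
black-hole horizon satisfy $\pi{\cal A}/{\cal C}^2\leq1$. We prove that the conjecture is false and we
find the relation that replaces it in axial symmetry. If ${\cal C}$ is the larger of the equatorial and
polar circumferences, then every stable axisymmetric horizon obeys
$\pi{\cal A}/{\cal C}^2\leq\pi/2-\xi_0^2/4\simeq1.211$, where $\xi_0\tanh\xi_0=1$. Static, asymptotically
flat black holes whose matter obeys the weak and strong energy conditions come arbitrarily close to this
value, and the conjecture also fails under the dominant energy condition. If tilted rings are taken into
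account, the conjectured bound holds for every axisymmetric horizon without a waist, but not for all
black holes.
\end{abstract}
\maketitle

\section{Introduction}

A round sphere of circumference ${\cal C}$ has the area ${\cal C}^2/\pi$. Guided by the planar
isoperimetric inequality and by Thorne's hoop conjecture \cite{Thorne}, Hod \cite{Hod1} has suggested
that no stationary black hole exceeds this value. His {\it inverse hoop conjecture} reads
\begin{equation}\label{conj}
{\cal H}\equiv\frac{\pi{\cal A}}{{\cal C}_{\text{s}}^2}\leq1\ ,
\end{equation}
where ${\cal A}$ is the horizon area and ${\cal C}_{\text{s}}$ is the length of the smallest ring that
fits around the horizon in every direction. When the conjecture is tested on axisymmetric horizons
\cite{Hod1,Hod2}, this length is computed from the equatorial and polar circumferences as
\begin{equation}\label{Cs}
{\cal C}_{\text{s}}=\max\{{\cal C}_{\text{eq}},{\cal C}_{\text{p}}\}\ .
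\end{equation}
We adopt this definition, and we examine the other natural ones as well.

The relation (\ref{conj}) has been verified for Kerr-Newman-(anti)-de Sitter black holes \cite{Hod1} and
for some hairy black holes \cite{Nandi}. It also agrees with numerical data for gravitational collapse
\cite{East,Hod1} and for rotating dust \cite{CGP,Hod2}. The most recent study \cite{Hod2} leaves a general
proof as an open problem. Two general results are closely related to the conjecture. Reiris and Gabach
Clement \cite{RG} have shown that stable axisymmetric horizons satisfy
${\cal A}\leq{\cal C}_{\text{eq}}{\cal C}_{\text{p}}/2$ and ${\cal A}\leq\pi{\cal C}_{\text{p}}^2/2$, which
gives ${\cal H}\leq\pi/2$. Abbondandolo, Bramham, Hryniewicz, and Salom\~ao \cite{ABHS1} have proved that
a two-sphere whose curvature is positive and nearly constant ($\min K/\max K>0.8307\ldots$) carries a
simple closed geodesic of length at least $\sqrt{\pi{\cal A}}$.

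The purpose of this paper is to disprove the conjecture (\ref{conj}) and to replace it by an optimal
relation. We shall prove that every stable axisymmetric horizon, stationary or dynamical, satisfies
\begin{equation}\label{main}
{\cal H}\leq\frac{\pi}{2}-\frac{\xi_0^2}{4}=1.2109\ldots\ ,\qquad\text{where}\qquad
\xi_0\tanh\xi_0=1\ ,\quad \xi_0=1.1996\ldots\ ,
\end{equation}
and that this constant cannot be lowered, even for static and asymptotically flat black holes. We shall
also show that the original constant is restored for horizons without a waist if the ring is allowed to
tilt, and that this restriction on the shape cannot be removed.

\section{Description of the system}

We consider a smooth axisymmetric horizon section of spherical topology, with the metric \cite{Noteunit}
\begin{equation}\label{h}
h=ds^2+R^2(s)\,d\phi^2\ ,\qquad 0\leq s\leq L\ .
\end{equation}
The profile $R$ is positive between the poles, extends to a smooth odd function about each pole, and has
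$R'(0)=-R'(L)=1$. The Gaussian curvature is $K=-R''/R$, and
\begin{equation}
{\cal A}=2\pi\int_0^LR\,ds\ ,\qquad{\cal C}_{\text{eq}}=2\pi R_{\text{m}}\ ,\qquad
{\cal C}_{\text{p}}=2L\ ,
\end{equation}
where $R_{\text{m}}\equiv\max R$.

We call the horizon {\it stable} if
\begin{equation}\label{stab}
\int\big(|Df|^2+Kf^2\big)\,d{\cal A}\geq0
\end{equation}
for all Lipschitz functions $f$, where $D$ is the covariant derivative on the surface. Galloway and
Schoen \cite{GS} have shown that (\ref{stab}) holds on every stable marginally outer trapped surface if
the matter obeys the dominant energy condition and the cosmological constant $\Lambda$ is non-negative.
This covers outermost apparent horizons and the horizon sections of regular stationary black holes
\cite{AMS,GS}, whatever their charge and angular momentum. We call the horizon {\it strictly stable} if
the lowest eigenvalue of $-D^2+K$ is positive. The lowest eigenfunction is unique up to scale and hence
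axisymmetric, so it suffices to consider functions $f(s)$. For these, the left side of (\ref{stab}) is
$2\pi$ times
\begin{equation}\label{Q}
Q_R[f]\equiv\int_0^L\big(Rf'^2-R''f^2\big)ds=f^2(0)+f^2(L)+\int_0^L\big(Rf'^2+2R'ff'\big)ds\ .
\end{equation}
Note that the first expression is linear in $R$.

We shall need to compare the stability of nearby profiles. Fix the scale by $L=\pi$, and denote by
$Q_0[f]=\int_0^\pi(f'^2+f^2)\sin s\,ds$ the form (\ref{Q}) of the unit sphere. Let $\|\cdot\|_p$ be the
$L^p$ norm for the measure $\sin s\,ds$. The Sobolev inequality on the unit sphere bounds $\|f\|_4^2$ by
a multiple of $Q_0[f]$. H\"older's inequality, applied to the last expression in (\ref{Q}), then gives
\begin{equation}\label{cont}
\big|Q_R[f]-Q_{\tilde R}[f]\big|\leq c_{\text{S}}\,d(R,\tilde R)\,Q_0[f]\ ,\qquad
d(R,\tilde R)\equiv\Big\|\frac{R-\tilde R}{\sin s}\Big\|_\infty+\Big\|\frac{R'-\tilde R'}{\sin s}\Big\|_4\ ,
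\end{equation}
with a universal constant $c_{\text{S}}$. In particular, a horizon is strictly stable whenever
$d(R,\sin s)$ is small enough.

\section{The optimal area-circumference relation for stable horizons}

In this section we prove the bound (\ref{main}). As in \cite{Pog,RG}, we insert into the stability
inequality a function of the distance from a pole. The new ingredient is the choice of this function,
which turns out to be optimal.

If $f'$ is Lipschitz, one more integration by parts in (\ref{Q}) yields
\begin{equation}\label{Q2}
Q_R[f]=f^2(0)+f^2(L)-\int_0^LR\,\big(f'^2+2ff''\big)\,ds\ .
\end{equation}
Take a length $0<r_0\leq L/\xi_0^2$, and define a function $\psi(t)$ parametrically by
\begin{equation}\label{psi}
t=b\,(\xi+\sinh\xi\cosh\xi)\ ,\qquad\psi=b\cosh^2\xi\ ,\qquad b\equiv\frac{r_0}{\sinh2\xi_0}\ ,
\qquad0\leq\xi\leq\xi_0\ .
\end{equation}
One finds $\psi_t=\tanh\xi$ and $\psi_{tt}=1/(2b\cosh^4\xi)$, so that
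\begin{equation}\label{ode}
\psi_t^2+2\psi\psi_{tt}=1\ .
\end{equation}
Since $\xi_0=\coth\xi_0$, the values at the end point $\xi=\xi_0$ are
\begin{equation}\label{end}
t_0=\tfrac12\xi_0^2r_0\leq\tfrac12L\ ,\qquad\psi(t_0)=\tfrac12\xi_0r_0\ .
\end{equation}

We place this function on the two polar caps by setting $t=t_0-s$ for $s\leq t_0$ and $t=s-(L-t_0)$ for
$s\geq L-t_0$. On the central band $t_0\leq s\leq L-t_0$ we set $\psi=b$. The derivative of the resulting
function is Lipschitz, because $\psi_t(0)=0$. Equations (\ref{stab}), (\ref{Q2}), (\ref{ode}), and
(\ref{end}) now give
\begin{equation}\label{caps}
\int_{\text{caps}}R\,ds\leq\tfrac12\xi_0^2r_0^2\ .
\end{equation}
Choose $r_0=\min\{R_{\text{m}},L/\xi_0^2\}$. Then either $R\leq r_0$ on the central band or the band has
zero width. In both cases it contributes at most $r_0(L-\xi_0^2r_0)$ to $\int R\,ds$. Adding
(\ref{caps}), we obtain ${\cal A}\leq2\pi r_0L-\pi\xi_0^2r_0^2$. In terms of the flattening
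$y\equiv{\cal C}_{\text{eq}}/{\cal C}_{\text{p}}$, this is the area-circumference relation
\begin{equation}\label{two}
{\cal A}\leq
\begin{cases}
\dfrac{{\cal C}_{\text{eq}}{\cal C}_{\text{p}}}{2}-\dfrac{\xi_0^2\,{\cal C}_{\text{eq}}^2}{4\pi}
&\quad\text{for }y\leq\pi/\xi_0^2\ ,\\[10pt]
\dfrac{\pi{\cal C}_{\text{p}}^2}{4\xi_0^2}&\quad\text{for }y\geq\pi/\xi_0^2\ .
\end{cases}
\end{equation}
It strengthens both of the bounds of \cite{RG} quoted above.

For the dimensionless ratio ${\cal H}$, the relation (\ref{two}) reads
\begin{equation}\label{Hy}
{\cal H}\leq
\begin{cases}
\pi y/2-\xi_0^2y^2/4&\quad\text{for }y\leq1\ ,\\
\pi/(2y)-\xi_0^2/4&\quad\text{for }1\leq y\leq\pi/\xi_0^2\ ,\\
\pi^2/(4\xi_0^2y^2)&\quad\text{for }y\geq\pi/\xi_0^2\ .
\end{cases}
\end{equation}
The right side increases up to $y=1$ and decreases afterwards. Its maximum proves (\ref{main}). The right
side exceeds unity only in the window
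\begin{equation}\label{window}
0.7737\ldots=\frac{\pi-\sqrt{\pi^2-4\xi_0^2}}{\xi_0^2}<\frac{{\cal C}_{\text{eq}}}{{\cal C}_{\text{p}}}
<\frac{2\pi}{4+\xi_0^2}=1.1551\ldots\ .
\end{equation}
Thus the original conjecture (\ref{conj}) is true for all stable axisymmetric horizons outside this
window.

We next show that the first line of (\ref{two}) is optimal for every $y\leq\pi/\xi_0^2$. Set $L=\pi$ and
$r_0=y$, and consider the profile
\begin{equation}\label{Rstar}
R_*=\frac{r_0}{b}(\psi-t\psi_t)=r_0(1-\xi\tanh\xi)\quad\text{on the caps}\ ,\qquad
R_*=r_0\quad\text{on the central band}\ .
\end{equation}
It is positive between the poles, where it vanishes, and its maximum is $r_0$. On the caps
$dR_*/dt=-r_0t\psi_{tt}/b$, which equals $0$ at $t=0$ and $-1$ at $t=t_0$. Hence $R_*'$ is Lipschitz and
has the correct values at the poles. The derivative of (\ref{ode}) gives, on the caps,
\begin{equation}
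(R_*\psi')'+R_*''\psi=-\frac{r_0t}{b}\big(2\psi_t\psi_{tt}+\psi\psi_{ttt}\big)=0\ ,
\end{equation}
and the left side also vanishes on the central band. Writing $f=\psi g$ in (\ref{Q}), we therefore find
\begin{equation}
Q_{R_*}[\psi g]=\int_0^\pi R_*\psi^2g'^2\,ds\geq0\ ,
\end{equation}
with equality for constant $g$. The profile $R_*$ is thus stable, and it saturates (\ref{caps}) and
(\ref{two}).

It remains to smooth this profile. For small $\zeta>0$ let $R_\zeta=(1-\zeta)R_*+\zeta\sin s$. By
linearity $Q_{R_\zeta}\geq\zeta Q_0$. Extend $R_\zeta$ to an odd $2\pi$-periodic function, convolve it
with an even mollifier, and divide the result by its slope at $s=0$. The symmetry $s\to\pi-s$ ensures that
the function $\tilde R$ so obtained has the correct slope at both poles. The difference
$\tilde R'-R_\zeta'$ vanishes at the poles, is uniformly Lipschitz, and tends uniformly to zero with the
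width of the mollifier. Hence $d(\tilde R,R_\zeta)\to0$ by dominated convergence. For a narrow mollifier,
$\tilde R$ is therefore a smooth profile which, by (\ref{cont}), is strictly stable. Letting $\zeta\to0$,
we obtain smooth and strictly stable horizons whose area and circumferences converge to those of $R_*$.

\section{Static black holes with a prescribed horizon geometry}

To refute the conjecture, we must show that such surfaces are the horizons of stationary black holes. Let
$h$ be a smooth metric of the form (\ref{h}), and suppose that
\begin{equation}\label{cases}
\text{(a)}\ \ \Lambda=0\text{ and $h$ is strictly stable}\ ,\qquad\text{or}\qquad
\text{(b)}\ \ \Lambda\leq0\text{ and }K>\Lambda\text{ everywhere}\ .
\end{equation}
We shall construct a smooth static black-hole spacetime with a non-degenerate horizon of section $h$,
whose metric far from the horizon is exactly Reissner-Nordstr\"om (for $\Lambda=0$) or
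Reissner-Nordstr\"om-anti-de Sitter (for $\Lambda<0$). On and outside the horizon, the energy-momentum
tensor $T_{\mu\nu}=(G_{\mu\nu}+\Lambda g_{\mu\nu})/8\pi$ will obey the weak and strong energy conditions.
In case (b) it will also obey the dominant energy condition \cite{NoteEC}.

We follow an idea which Mantoulidis and Schoen \cite{MS} used for initial data: the surface is slowly made
round along a long collar, with a fixed area element and with the lowest eigenfunction as a weight. Here
the pressures must be controlled in addition to the energy density.

In the coordinate $x$ defined by $dx=R\,ds$, with $|x|\leq x_0\equiv{\cal A}/4\pi$, one has
$h=dx^2/P+P\,d\phi^2$ and $K=-P_{xx}/2$, where $P=R^2$. Define smooth metrics $h_\tau$ of the same form by
\begin{equation}
P_\tau=[1-\chi(\tau)]\,P+\chi(\tau)\,\frac{x_0^2-x^2}{x_0}\ ,
\end{equation}
where $\chi$ increases smoothly from $0$ for $\tau\leq1/3$ to $1$ for $\tau\geq2/3$. They join $h$ to a
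round metric, and they all have the area element $dx\,d\phi$. The curvature $K_\tau$ and the stability
form $\int(P_\tau f_x^2+K_\tau f^2)dx$ are linear in $P_\tau$, so both conditions in (\ref{cases}) persist
along the path. In case (a), let $u_\tau>0$ be the lowest eigenfunction of $-D^2+K_\tau$, normalized to
unit mean square, and let $\lambda_\tau>0$ be its eigenvalue. They depend smoothly on $\tau$, and
$u_\tau=1$ for $\tau\geq2/3$. In case (b), let $u_\tau=1$.

For a constant $\kappa>0$ and a small constant $\epsilon>0$, consider the line element
\begin{equation}\label{metric}
g=u^2\Big(-F\,dt^2+\frac{dz^2}{F}\Big)+\gamma\ ,\qquad F=\kappa(z^2-1)\ ,\qquad
\gamma=a^2(z)\,h_\tau\ ,\qquad u=u_\tau\ ,
\end{equation}
where $\tau=\epsilon\ln z$. We take $a=z^\epsilon$ for $z\leq z_1\equiv e^{1/\epsilon}$. For
$z_1\leq z\leq3z_1$ we set $a''=\tilde\chi(z/z_1)\,(z^\epsilon)''$, where the smooth cutoff
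$0\leq\tilde\chi\leq1$ equals $1$ near $1$ and vanishes on $[2,3]$. Throughout the collar
$1\leq z\leq3z_1$ we then have $1\leq a\leq3$, $a'>0$, and $a''\leq0$. Moreover, one or two applications
of $z\partial_z$ to $u$, to $\gamma$, or to their angular derivatives give quantities of order
$O(\epsilon)$, uniformly in the collar.

In the coordinate $v=t+\int dz/F$ the metric becomes $u^2(-F\,dv^2+2\,dv\,dz)+\gamma$. It is thus smooth
across $z=1$, which is a Killing horizon with section $h$ and surface gravity $\kappa$.

Let $k_{AB}=\frac12\partial_z\gamma_{AB}$ and $\theta=\gamma^{AB}k_{AB}$, let $n$ be the unit radial
direction, and let $D$ and $K_\gamma$ refer to $\gamma$. The Gauss-Codazzi equations give the energy
density and the stresses in the static frame:
\begin{align}
8\pi\rho&=K_\gamma-\frac{D^2u}{u}-\Lambda-\frac{\sqrt F}{u}\,\partial_z\Big(\frac{\sqrt F\,\theta}{u}\Big)
-\frac{F}{2u^2}\big(\theta^2+|k|^2\big)\ ,\label{rho}\\
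8\pi(\rho+p_{nn})&=\frac{F}{u^2}\Big(-\partial_z\theta-|k|^2+2\theta\,\partial_z\ln u\Big)\ ,\label{ray}\\
8\pi p_{nA}&=\frac{\sqrt F}{u}\Big(D^Bk_{AB}-D_A\theta+\theta D_A\ln u-D_A\partial_z\ln u\Big)\ ,
\label{mix}\\
8\pi p_{AB}&=\Big(\frac{\kappa+|Du|^2}{u^2}+\frac{2D^2u}{u}+\Lambda\Big)\gamma_{AB}
-\frac{2D_AD_Bu}{u}+E_{AB}\ .\label{tan}
\end{align}
Each term of $E_{AB}$ has a bounded coefficient. It contains either $F'$ times one $z$-derivative of $u$
or $\gamma$, or $F$ times a second $z$-derivative or a product of two first ones. Since $F'/z=2\kappa$ and
$F/z^2\leq\kappa$, we have $E_{AB}=O(\epsilon)$ for fixed $\kappa$. The last two terms of (\ref{rho}) are
$O(\epsilon)$ for the same reason. Hence $8\pi\rho=\lambda+O(\epsilon)$, where $\lambda=\lambda_\tau/a^2$
in case (a) and $\lambda=K_\tau/a^2-\Lambda\geq(K_\tau-\Lambda)/a^2$ in case (b). In both cases
$\lambda\geq\lambda_{\min}>0$, with $\lambda_{\min}$ independent of $\kappa$ and $\epsilon$.

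We fix $\kappa$ first. In case (a) we take it so large that the explicit part of (\ref{tan}) is uniformly
positive definite. In case (b) this part equals $(\kappa+\Lambda)\gamma_{AB}$, and we take
$0<\kappa+\Lambda<\lambda_{\min}$. For small $\epsilon$, both $\rho$ and $p_{AB}$ then have positive lower
bounds which do not depend on $\epsilon$.

For $z\leq z_1$ the fixed area element gives $\theta=2\epsilon/z$, and Eqs. (\ref{ray}) and (\ref{mix})
yield
\begin{equation}
8\pi(\rho+p_{nn})=\frac{2\epsilon F}{u^2z^2}\,[1+O(\epsilon)]\ ,\qquad
p_{nA}=\frac{\sqrt F}{z}\,O(\epsilon)\ .
\end{equation}
The Schur complement of the angular block in the matrix $\rho\delta_{ij}+p_{ij}$ is therefore
$F[2\epsilon+O(\epsilon^2)]/(8\pi u^2z^2)\geq0$, so this matrix is positive semidefinite. For $z\geq z_1$
the metric is spherically symmetric, with $p_{nA}=0$ and $8\pi(\rho+p_{nn})=-2Fa''/a\geq0$, and the same
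conclusion follows. In addition $\rho+p_{nn}+p_A{}^A>0$. The weak and strong energy conditions thus hold
in the collar, and by continuity on the horizon. In case (b) the eigenvalues of
$8\pi(\rho\delta_{ij}-p_{ij})$ are $2\lambda$ and $\lambda-\kappa-\Lambda$, up to $O(\epsilon)$. They are
positive, so the dominant energy condition holds as well.

Finally, we continue the collar to infinity. For $2z_1\leq z\leq3z_1$ the areal radius $r=a\sqrt{x_0}$ is
a linear function of $z$. After a rescaling of $t$, the metric there takes the form
\begin{equation}\label{ext}
g=-W\,dt^2+\frac{dr^2}{W}+r^2d\Omega^2\ ,\qquad W=1-\frac{2m(r)}{r}-\frac{\Lambda r^2}{3}\ ,
\end{equation}
where $W$ is a positive multiple of $F$, so that $W>0$ and $W'>0$. The density and the tangential pressure
of (\ref{ext}) are
\begin{equation}
\rho=-p_{nn}=\frac{m'}{4\pi r^2}\ ,\qquad p_{\text{t}}=-\frac{m''}{8\pi r}\ .
\end{equation}
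We have shown that $m'>0$ and $w\equiv p_{\text{t}}/\rho>0$ on this interval, and that $w<1$ in case (b).
Extend $w(r)$ to a smooth positive function which equals $1$ for large $r$ and which, in case (b), never
exceeds $1$. Extend $m$ by solving $m''=-2wm'/r$. Then $m'>0$ and $m''<0$ everywhere, and the energy
conditions persist. The function $W$ stays positive because $(rW)''=-2m''-2\Lambda r>0$. For large $r$ one
has $m'\propto r^{-2}$, which is the Reissner-Nordstr\"om(-anti-de Sitter) metric. Outgoing radial light
rays reach infinity from every point with $z>1$, so $z=1$ is the event horizon. This completes the
construction.

\section{Black holes that violate the inverse hoop conjecture}

An elementary counterexample is provided by the profile
\begin{equation}\label{example}
R=\sin s+\tfrac17\sin^3s\cos^2s\ ,\qquad0\leq s\leq\pi\ .
\end{equation}
It is an increasing function of $\sin s$, so that ${\cal C}_{\text{eq}}={\cal C}_{\text{p}}=2\pi$. Its
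curvature is positive, because $-R''=\frac17\sin s\,(1+29\sin^2s-25\sin^4s)$. Its area is
$4\pi(1+2/105)$. By case (b) of Sec. IV, it is the horizon of a static and asymptotically flat black hole
which obeys the weak, strong, and dominant energy conditions \cite{Notecloud}, and which has
\begin{equation}
{\cal H}=\frac{107}{105}>1\ .
\end{equation}

The largest possible violation can be found exactly in three settings.

(i) {\it Stable horizons.} The smooth approximations to the profile (\ref{Rstar}) with $y=1$ are strictly
stable. By case (a), they are horizons of static and asymptotically flat black holes which obey the weak
and strong energy conditions. The constant $\pi/2-\xi_0^2/4$ in (\ref{main}) is therefore the supremum of
${\cal H}$ \cite{Notedata}. Other values of $y$ give violations at a dense set of points of the window
(\ref{window}), so the window cannot be narrowed.

(ii) {\it Positively curved horizons.} If $K\geq0$, then $R$ is concave and
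$R\leq\min\{s,L-s,R_{\text{m}}\}$. Hence ${\cal A}\leq2\pi R_{\text{m}}(L-R_{\text{m}})$. Using first
$L\leq{\cal C}_{\text{s}}/2$ and then $R_{\text{m}}\leq{\cal C}_{\text{s}}/2\pi$, we find
\begin{equation}\label{convex}
{\cal H}\leq\frac{\pi-1}{2}=1.0707\ldots\ .
\end{equation}
The profile $\min\{s,\pi-s,1\}$ saturates this bound. If we round off its corners concavely and mix it
with a small multiple of $\sin s$, we obtain smooth profiles with $K>0$. By case (b), the value
(\ref{convex}) is approached by asymptotically flat black holes which obey the dominant energy condition.

(iii) {\it Negative cosmological constant.} If $\Lambda<0$, any metric (\ref{h}) satisfies $K>\Lambda$
after a sufficient magnification, which leaves ${\cal H}$ unchanged. Profiles with $L=\pi$ and $R\leq1$
which converge to $1$ between the poles then show that the elementary bound ${\cal H}\leq\pi/2$ is optimal
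for asymptotically anti-de Sitter black holes, even under the dominant energy condition.

One could instead embed the horizon in Euclidean space and pass a rigid circular ring over it. A cratered
body can then violate (\ref{conj}), as noted in \cite{Hod1}, where it is expected that a black hole cannot.
Consider, however, the surface of revolution given in spherical coordinates by
\begin{equation}
\varrho(\vartheta)=1+\frac{\eta}{n}\,B(\vartheta)\sin n\vartheta\ ,
\end{equation}
where $0\leq B\leq1$ is a fixed bump function supported away from the poles, $\eta$ is small, and $n$ is a
large integer. A ring of length $2\pi(1+\eta/n)$ fits around it in every direction. Since
$\sqrt{1+X}\geq1+X/3$ for $0\leq X\leq3$, the area satisfies
\begin{equation}
\liminf_{n\to\infty}{\cal A}=\liminf_{n\to\infty}2\pi\int_0^\pi\varrho\sqrt{\varrho^2+\varrho'^2}\,
\sin\vartheta\,d\vartheta\geq4\pi+\frac{\pi\eta^2}{3}\int_0^\pi B^2\sin\vartheta\,d\vartheta\ .
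\end{equation}
The surface is exactly round near the poles, and elsewhere $ds=[1+O(\eta)]d\vartheta$ and
$dR/ds=\cos\vartheta+O(\eta)$. After rescaling to $L=\pi$ we thus have $d(R,\sin s)=O(\eta)$, uniformly in
$n$, and the surface is strictly stable for small $\eta$. By case (a) it is the horizon of a static black
hole. For large $n$ it violates this version of the conjecture too.

\section{Tilted rings and horizons with a waist}

The definition (\ref{Cs}) probes the horizon in two orientations only, and a tilted ring may have to be
longer. In this section we ask whether such rings save the conjecture.

For $0<s_1\leq s_2<L$, let ${\cal C}(s_1,s_2)$ be the least length of a closed curve on the horizon which
winds once around the axis and whose extreme latitudes are $s_1$ and $s_2$. A flexible ring that fits the
horizon at every tilt must have the length
\begin{equation}
{\cal C}_{\text{t}}\equiv\sup_{s_1,s_2}{\cal C}(s_1,s_2)\ .
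\end{equation}
We also denote by ${\cal C}_{\text{g}}$ the supremum of the lengths of all simple closed geodesics, that
is, of all taut rings \cite{Noteminmax}.

For $0\leq c\leq\min_{[s_1,s_2]}R$, introduce the quantities \cite{Notegen}
\begin{equation}\label{ell}
I=2\int_{s_1}^{s_2}\sqrt{1-\frac{c^2}{R^2}}\;ds\ ,\qquad
\Theta=2\int_{s_1}^{s_2}\frac{c\,ds}{R\sqrt{R^2-c^2}}\ ,\qquad\ell=I+2\pi c\ .
\end{equation}
They satisfy $\partial_c\ell=2\pi-\Theta$. By Clairaut's relation, a closed geodesic which is neither a
meridian nor a parallel oscillates between two latitudes $s_1<s_2$, with $R=c$ and $R'\neq0$ at these
latitudes and $R>c$ between them \cite{ABHS2}. In one full oscillation it advances by the angle $\Theta$
and covers the length $I+c\,\Theta$. If it is simple, it winds exactly once around the axis. It then
closes after a whole number $\nu$ of oscillations, with
\begin{equation}\label{simple}
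\nu\,\Theta=2\pi\ ,\qquad\text{length}=\nu I+2\pi c\ .
\end{equation}

The Cauchy-Schwarz inequality gives $\sqrt{ds^2+R^2d\phi^2}\geq\sqrt{1-c^2/R^2}\,|ds|+c\,d\phi$, and hence
${\cal C}(s_1,s_2)\geq\ell$ for every admissible $c$. At the value of $c$ which maximizes $\ell$ one has
$\Theta\leq2\pi$, with equality unless $c=\min_{[s_1,s_2]}R$. The lower bound is then attained by a curve
which runs from $s_1$ to $s_2$ and back with $d\phi=c\,|ds|/(R\sqrt{R^2-c^2})$, and which covers any
remaining angle on a parallel of radius $c$. Therefore ${\cal C}_{\text{t}}$ is the maximum of the
continuous function $\ell$ over the compact set of all admissible $(s_1,s_2,c)$, the poles included.

This maximum is the length of a simple closed geodesic. Indeed, at a maximum $[s_1,s_2]$ is a whole
component of the set $\{R\geq c\}$. If $c=0$ we obtain a meridian, and if $s_1=s_2$ we obtain a parallel
with $R'=0$. Otherwise $\Theta\leq2\pi$ is finite, which forces $R>c$ inside the interval and $R'\neq0$ at
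its ends. We may then vary $c$ in both directions, with the end points following the roots of $R=c$. The
derivative of $\ell$ is still $2\pi-\Theta$, so $\Theta=2\pi$, and we obtain a geodesic (\ref{simple})
with $\nu=1$. We conclude that
\begin{equation}\label{order}
{\cal C}_{\text{s}}\leq{\cal C}_{\text{t}}\leq{\cal C}_{\text{g}}\ .
\end{equation}

\subsection{Horizons without a waist}

We say that a horizon has no waist if every set $\{R\geq c\}$ is an interval. This includes all horizons
with $K\geq0$ and all Kerr-Newman-(anti)-de Sitter horizons \cite{NoteKN}. Let $I(c)$ be the integral
(\ref{ell}) over this interval. Then $I(c)\leq{\cal C}_{\text{t}}-2\pi c$. Exchanging the order of
integration and using $\int_0^R\sqrt{1-c^2/R^2}\,dc=\pi R/4$, we find
\begin{equation}
\frac{\cal A}{4}=\int_0^{R_{\text{m}}}I(c)\,dc\leq{\cal C}_{\text{t}}R_{\text{m}}-\pi R_{\text{m}}^2\ ,
\end{equation}
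or equivalently
\begin{equation}\label{nowaist}
\pi{\cal A}\leq{\cal C}_{\text{t}}^2-({\cal C}_{\text{t}}-{\cal C}_{\text{eq}})^2\leq{\cal C}_{\text{t}}^2\ .
\end{equation}
This is the inverse hoop relation with its original constant. Neither field equations nor stability were
used.

If $\pi{\cal A}={\cal C}_{\text{t}}^2$, then every value of $c$ maximizes $\ell$. The preceding argument
then shows that all geodesics are simple, closed, and of equal length, so the horizon is a Zoll surface.
Conversely, every such surface saturates (\ref{nowaist}) by Weinstein's area formula \cite{Wein}.

\subsection{Horizons with a waist}

We now construct a strictly stable horizon with one waist for which even the longest taut ring is too
short. Write the unit sphere as $R=\cos\sigma$, where $\sigma=s-\pi/2$, and let
$q\equiv\tan^2\sigma=R^{-2}-1$. Fix a small angle $\alpha$ and put $c_0=\cos\alpha$. Choose a smooth
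function $\beta(q)\geq0$, not identically zero, with compact support in $(0,\tan^2\alpha)$. Take it so
small that
\begin{equation}
\omega(\sigma)\equiv1+\beta''(q)\,\Big|\frac{dq}{d\sigma}\Big|
\end{equation}
lies between $0.9$ and $1.1$. Remove the band $|\sigma|\leq\alpha$ from the sphere and insert in its
place two consecutive bands, with the metrics
\begin{equation}\label{bands}
\mu_j^2\,\omega^2d\sigma^2+\cos^2\sigma\,d\phi^2\ ,\qquad|\sigma|\leq\alpha\ ,\qquad
\mu_1=\tfrac35\ ,\quad\mu_2=\tfrac25\ .
\end{equation}
The new profile has two bulges of radius $1$. It has three corners at $R=c_0$, and the middle one is the
waist. Since $\mu_1+\mu_2=1$, two integrations by parts give, for a function $G$ of the radius,
\begin{equation}\label{spread}
\int_{\text{new}}G\,ds=\int_{\text{round}}G\,ds+2\int\beta(q)\,\frac{d^2G}{dq^2}\,dq\ .
\end{equation}

The choice $G=1$ shows that $L=\pi$. The choice $G=R=(1+q)^{-1/2}$, which is strictly convex in $q$, shows
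that ${\cal A}>4\pi$. On the unit sphere, the integrals (\ref{ell}) over $\{R\geq c\}$ are $I=2\pi(1-c)$
and $\Theta=2\pi$. Their integrands $\sqrt{1-c^2(1+q)}$ and $c(1+q)/\sqrt{1-c^2(1+q)}$ are respectively
concave and convex in $q$. For $0<c\leq c_0$, Eq. (\ref{spread}) therefore gives, over the whole set
$\{R\geq c\}$,
\begin{equation}\label{outer}
I\leq2\pi(1-c)\ ,\qquad\Theta\geq2\pi\ .
\end{equation}
For $c_0\leq c<1$, the part of this set which lies in the band $j$ has
\begin{equation}\label{inner}
I\leq1.1\,\mu_j\cdot2\pi(1-c)\ ,\qquad\Theta\geq0.9\,\mu_j\cdot2\pi\ .
\end{equation}
Thus an integer $\nu$ with $\nu\Theta\leq2\pi$ is at most $1$ in the case (\ref{outer}), at most $1$ in
the first band, and at most $2$ in the second band. Since $1.1\mu_1<1$ and $2.2\mu_2<1$, in every case
\begin{equation}\label{short}
\nu\Theta\leq2\pi\quad\Longrightarrow\quad\nu I+2\pi c\leq2\pi\ .
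\end{equation}

Now smooth the three corners within intervals of length $1/n$. This can be done so that the resulting
profiles $R_n$ have $L=\pi$, have no critical points other than the two maxima and one minimum, and have
slopes at the smoothed corners which are at most twice the largest slope in the bands. The slopes in the
bands are less than $3\alpha$. For large $n$ we thus have $d(R_n,\sin s)=O(\alpha)$, so $R_n$ is strictly
stable if $\alpha$ was chosen small enough.

We claim that $\limsup_{n\to\infty}{\cal C}_{\text{g}}(R_n)\leq2\pi$. The meridians and the parallels have
length at most $2\pi$. Suppose that along a subsequence there are simple closed geodesics (\ref{simple}),
with parameters $c_n$, $I_n$, $\Theta_n$, and $\nu_n$, whose lengths exceed $2\pi$ by a fixed amount. We
may assume that $c_n\to c$, and that these geodesics either all cross the waist or all stay on the same
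side of it. If $c>c_0$, they eventually avoid the smoothed corners, which contradicts (\ref{short}). If
$0<c\leq c_0$, their ranges of latitude converge to one of the intervals in (\ref{outer}) or
(\ref{inner}). Then $I_n\to I$ by dominated convergence, and $\liminf\Theta_n\geq\Theta$ by Fatou's lemma.
The integers $\nu_n=2\pi/\Theta_n$ are therefore bounded and eventually satisfy $\nu_n\Theta\leq2\pi$, and
(\ref{short}) again gives a contradiction. If $c=0$, the round polar caps alone contribute $2\pi-O(c_n)$
to $\Theta_n$. Then $\nu_n=1$ eventually, and the lengths tend to $2L=2\pi$. This proves the claim.

The areas of the profiles $R_n$ converge to a number larger than $4\pi$. For large $n$ we conclude that
\begin{equation}\label{final}
\pi{\cal A}>{\cal C}_{\text{g}}^2\geq{\cal C}_{\text{t}}^2\geq{\cal C}_{\text{s}}^2\ .
\end{equation}
By Sec. IV, this surface is the horizon of a static and asymptotically flat black hole which obeys the
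weak and strong energy conditions. After magnification, it is also the horizon of an asymptotically
anti-de Sitter black hole which obeys the dominant energy condition. Hence no definition of the ring as a
simple closed geodesic of the horizon makes (\ref{conj}) true for all stationary black holes.

\section{Summary and discussion}

We have shown that the inverse hoop conjecture of \cite{Hod1} does not hold for all stationary black
holes. It fails when the ring is the larger of the equatorial and polar circumferences, when it is a rigid
ring in a Euclidean embedding, and when it is any simple closed geodesic of the horizon.

In axial symmetry, the conjecture is replaced by the optimal relation (\ref{two}), which follows from the
stability of the horizon alone and applies to dynamical as well as stationary black holes. In terms of the
irreducible mass ${\cal M}_{\text{irr}}=\sqrt{{\cal A}/16\pi}$, the optimal inverse hoop relation is
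\begin{equation}
{\cal M}_{\text{irr}}\leq\frac{\sqrt{2\pi-\xi_0^2}}{2}\cdot\frac{{\cal C}_{\text{s}}}{4\pi}
\simeq1.100\,\frac{{\cal C}_{\text{s}}}{4\pi}\ .
\end{equation}
The original constant survives in two situations. It holds for all stable axisymmetric horizons whose
flattening lies outside the window (\ref{window}), so that a search for violations among very oblate or
very prolate horizons of this kind cannot succeed. It also holds for all axisymmetric horizons without a
waist if tilted rings are included.

Some questions remain open. Our black holes are supported by matter which is specified through its
energy-momentum tensor, and not through a particular field theory. For static, asymptotically flat,
axisymmetric black holes that obey the dominant energy condition everywhere, we have placed the supremum
of ${\cal H}$ between $(\pi-1)/2$ and $\pi/2-\xi_0^2/4$, but we have not determined it. We also do not
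know whether (\ref{final}) can occur in that class. Finally, we have not found the optimal constant for
tilted rings on horizons with a waist, or for horizons without symmetry.

\begin{thebibliography}{99}
\bibitem{Noteunit} Units are chosen so that Newton's constant and the speed of light equal one. A prime
denotes the derivative of a function of one variable.
\bibitem{NoteEC} A static spacetime has no energy flux. In terms of the principal pressures $p_i$, the
weak energy condition is $\rho\geq0$ and $\rho+p_i\geq0$, the strong energy condition is $\rho+p_i\geq0$
and $\rho+\sum_ip_i\geq0$, and the dominant energy condition is $\rho\geq|p_i|$.
\bibitem{Notedata} The static slices of these spacetimes are time-symmetric initial data with $\rho\geq0$,
foliated outside the horizon by spheres of positive mean curvature. The constant is therefore also optimal
for outermost apparent horizons in initial data that obey the dominant energy condition.
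\bibitem{Notegen} Up to normalization, $\ell$ is the generating function of \cite{ABHS2}, where the area
is also expressed through its integral. That work minimizes this function in order to bound the shortest
closed geodesic. We maximize it in order to bound the area.
\bibitem{NoteKN} For these black holes, with spin parameter $a$ and horizon radius $r_+$, one has
$R^2\propto(1-X)(1+\Lambda a^2X/3)/(r_+^2+a^2X)$, where $X=\cos^2\vartheta$. This is a decreasing function
of $X$, because $\Lambda r_+^2\leq1$ \cite{Hod1}.
\end{thebibliography}

\end{document}
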